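\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\diam}{diam}

\title[Nearly adequate links in thickened surfaces]{Nearly adequate links in thickened surfaces and\\ a gap theorem for the colored skein bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

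\begin{document}

\begin{abstract}
Boden, Karimi and Sikora proved the first two Tait conjectures for skein adequate link diagrams on surfaces. We measure the failure of adequacy by the quadratic growth rate of the colored skein bracket, and we prove that this defect is at least the number of disjoint discs which witness the failure. A nonzero defect is therefore at least $1$, and on the sphere it is at least $2$. Both constants are optimal. For classical links this replaces the diagram-dependent constant in a theorem of Kalfagianni and Lee by the best universal one.

We deduce that the colored skein bracket, together with the crossing number, detects adequate links, and that every minimal diagram of an adequate link is adequate. We then prove the first two Tait conjectures for a strictly larger class of diagrams, which on every closed surface includes explicit families representing non-adequate links. We also obtain new cases of additivity of the crossing number.
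\end{abstract}

\maketitle

\section{Introduction}

Resolving the crossings of a link diagram $D$ on an oriented surface $\Sigma$ by Kauffman's rules gives a linear combination $[D]_\Sigma$ of multi-loops, with coefficients in $\Z[A^{\pm1}]$. This {\bf skein bracket} is an invariant of framed links in $\Sigma\times I$. Boden, Karimi and Sikora \cite{BKS} used its extreme degrees to define skein adequate diagrams, which we simply call adequate. They proved the first two Tait conjectures for this class: an adequate diagram realizes the crossing number of its link, and its writhe depends only on the oriented link. For an arbitrary diagram they proved that
\begin{equation}\label{e-BKS}
\spn([D]_\Sigma)\le 4c(D)+4|D|-2r(D).
\end{equation}
Here $c(D)$ counts crossings, $|D|$ counts connected components, and $r(D)$ is the rank of $H_1(D;\Z/2)\to H_1(\Sigma;\Z/2)$.

In this paper we quantify what the bracket loses when adequacy fails, and we use the answer to carry the Tait conjectures beyond adequate diagrams.

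Let $[D]_n$ be the skein bracket of $D$ colored by the $n$-th Jones--Wenzl projector, so that $[D]_1=[D]_\Sigma$. Its maximal degree is at most
$$M_n(D)=c(D)n^2+2n\,t(S_A),$$
where $t(S_A)$ is the number of contractible circles in the pure $A$ state. Equality holds if $D$ is $A$-adequate. Every failure of $A$-adequacy is witnessed by a disc in $\Sigma$, which we call a lobe. Let $\ell_A(D)$ be the largest number of disjoint lobes. Our main result, Theorem~\ref{t-gap}, states that
$$\dmax([D]_n)\le M_n(D)-\ell_A(D)\,n(n-5)$$
for every diagram on every surface, and that
$$\dmax([D]_n)\le M_n(D)-2n(n-1)$$
for every diagram on $S^2$ which is not $A$-adequate. The coefficient of $n^2$ in the first inequality is optimal for each value of $\ell_A$. The second inequality is attained for every $n$.

Thus the defect $\ep_A(D)=c(D)-\limsup \dmax([D]_n)/n^2$ vanishes exactly when $D$ is $A$-adequate, and is otherwise at least $\kappa$, where $\kappa=2$ on the sphere and $\kappa=1$ on other surfaces. This gives an extension of \eqref{e-BKS} to all colors, with a correction term for inadequacy, and a characterization of adequate links (Corollaries~\ref{c-span} and~\ref{c-diam}). It also strengthens the first Tait conjecture: any diagram $E$ of an adequate link $L$ satisfies
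$$c(E)\ge c(L)+\tfrac12\bigl(\ell_A(E)+\ell_B(E)\bigr).$$

Because the gap does not depend on the diagram, it applies to non-adequate links as well. We call a diagram nearly adequate if its two defects lie in $[0,2)\cup(2,2+\kappa)$, and we prove the first two Tait conjectures for all such diagrams (Theorem~\ref{t-Tait}). Neither $2$ nor $2+\kappa$ can be added to this set. In Theorem~\ref{t-fan} we compute the defect exactly for a class of diagrams that can be recognized by inspection. This produces minimal diagrams of non-adequate links on every closed surface.

\subsection*{Broader context and earlier work}
Classical adequate links were introduced by Lickorish and Thistlethwaite \cite{LT}. Thistlethwaite \cite{Thi} used the two-variable Kauffman polynomial to show that all their minimal diagrams are adequate. On surfaces, a statement of this kind was proved for weakly alternating links in \cite[Corollary 14]{BKS}. Comparing diagrams through their parallels is Stong's method \cite{Sto}.

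The closest earlier results concern diagrams on $S^2$ which are not $A$-adequate. Kalfagianni and Lee \cite{KL14} showed that $\dmax([D]_n)<M_n(D)$ for $n\geq2$, and Lee \cite{Lee-stab} showed that the difference is at least $4(n-1)$. Kalfagianni and Lee \cite[Theorem 2.4]{KL23} then proved, for knots, that the difference is at least $p(D)n^2+O(n)$ with a constant $p(D)>0$ depending on $D$. They deduced that a knot is adequate exactly when its Jones diameter is twice its crossing number. This led to the crossing numbers of certain Whitehead doubles and cables \cite{KL23,KM}. Theorem~\ref{t-gap} contains these degree estimates. To our knowledge, the universal constant and the count of lobes are new already on $S^2$, and no such estimates were known on other surfaces.

From \cite{Lee-stab,KL23} we take the idea of surrounding an inadequate crossing by four projectors and untwisting it. The observation that passing $2k$ strands across a cabled crossing costs $k^2$ changes of smoothing is used in Lee's work on near-alternating links \cite{Lee-near}. Degree formulas related to Theorem~\ref{t-fan} appear there and, for Montesinos knots, in \cite{GLV}. Our additional ingredient is to count strands on arcs that run between the parallel copies of a state circle along the whole boundary of a lobe. The resulting cost does not depend on how the strands are shared among the crossings.

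\section{State sum formula and the colored skein bracket}\label{s-state}

Throughout, $\Sigma$ is a compact, connected, oriented surface, possibly with boundary. A diagram on a disc is regarded as a diagram on $S^2$. We put $\kappa=2$ if $\Sigma=S^2$ and $\kappa=1$ otherwise.

Our notation follows \cite{BKS}. The writhe of an oriented diagram is $w(D)=c_+(D)-c_-(D)$, and $S_A,S_B$ are its pure states. For a compact $1$-manifold $S\subset\Sigma$, let $t(S)$ be the number of its contractible circles, and let $\wh S$ be the union of its non-contractible circles. The diagram $D$ is {\bf $A$-adequate} if no state $S$ differing from $S_A$ at one crossing has both $t(S)>t(S_A)$ and $\wh S$ isotopic to $\wh S_A$. It is {\bf $B$-adequate} if the same holds for $S_B$, and {\bf adequate} if both hold. A link is adequate if it has an adequate diagram. Switching all crossings inverts the variable $A$ and exchanges the two pure states and the two signs of crossings. So each statement below has a mirror version, which we use without comment.

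The skein module of $\Sigma\times I$ is free on the isotopy classes of multi-loops with no contractible components \cite{Prz}. We extend scalars to $\Q(A)$. The degree of a rational function is that of its numerator minus that of its denominator, and $\dmax$ of a skein is the largest degree of its coefficients. Put $\{i\}=(A^{2i}-A^{-2i})/(A^2-A^{-2})$ and $\{i\}!=\{1\}\cdots\{i\}$. In the Temperley--Lieb algebra the braid generators are $\sigma_i=A+A^{-1}e_i$.

Let $f_n$ be the Jones--Wenzl projector; see \cite[Chapters 13 and 14]{Lic}. The {\bf colored skein bracket} $[D]_n$ is obtained by taking the $n$-th parallel of $D$ and inserting $f_n$ in each component. Projectors may be duplicated and slid along the link. The closure of $f_n$ in an annulus is the monic Chebyshev polynomial $\mathsf S_n(z)\in\Z[z]$ in the core $z$, so the coefficients of $[D]_n$ are Laurent polynomials. Setting $A=-1$ and sending every loop to $-2$ takes $[D]_n$ to a power of $\pm(n+1)$, so $[D]_n\ne0$. A positive kink multiplies $[D]_n$ by $(-1)^nA^{n(n+2)}$. Hence
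\begin{equation}\label{e-inv}
\dmax([D]_n)-n(n+2)\,w(D)
\end{equation}
is an invariant of the oriented unframed link.

A {\bf chord} of a $1$-manifold $S$ is an embedded arc meeting $S$ exactly in its two endpoints. {\bf Surgery} along it replaces two short intervals of $S$ by two parallel copies of the chord. Changing a smoothing is a surgery. For $\Gamma\subset\Sigma$, let $t_\Gamma(S)$ be the number of contractible circles of $S$ disjoint from $\Gamma$.

\begin{lemma}\label{l-surgery}
Surgery along a chord disjoint from $\Gamma$ increases $t_\Gamma$ by at most one. If it does increase $t_\Gamma$, then either it splits a contractible circle off a component and preserves the number $|\wh S|$ of non-contractible circles, or it decreases $|\wh S|$.
\end{lemma}

\begin{proof}
If $t_\Gamma$ increases, then the surgery creates a contractible circle disjoint from $\Gamma$. Suppose that this circle is split off a component. The remaining piece is homotopic to that component, and meets $\Gamma$ exactly when that component does. So $t_\Gamma$ increases by one and $|\wh S|$ is unchanged. Otherwise the new circle replaces one or two circles disjoint from $\Gamma$. These must be non-contractible, since $t_\Gamma$ has increased.
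\end{proof}

Taking $\Gamma=\varnothing$, we see that $D$ fails to be $A$-adequate exactly when changing the smoothing of $S_A$ at some crossing splits off a contractible circle. We call such a crossing {\bf $A$-inadequate}.

Wenzl's recursion reads $f_{n+1}=f_n+(\{n\}/\{n+1\})f_ne_nf_n$, and its coefficient has degree $-2$. By induction, $f_n$ is the identity plus a linear combination of nonempty words in the $e_i$, in which a word of length $b$ has a coefficient of degree at most $-2b$. Now expand a skein drawn with $N$ crossings and some projectors. We obtain a finite sum of terms $aS$, where
\begin{equation}\label{e-expand}
S\text{ arises from the pure $A$ state by $b$ surgeries, and }\deg a\le N-2b.
\end{equation}
Here the projectors in the pure $A$ state are replaced by parallel strands, and the $b$ chords are disjoint.

For $[D]_n$, the pure $A$ state is the $n$-th parallel $S_A^n$ of $S_A$. We call the parallel copies {\bf layers}. Two kinds of chords occur. An {\bf inner} chord joins two neighboring layers of one stretch of $S_A$. A {\bf middle} chord joins the two layers that face each other across a crossing of $D$.

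\begin{proposition}\label{p-basic}
For every diagram, $\dmax([D]_n)\le M_n(D)=c(D)n^2+2n\,t(S_A)$. Equality holds if $D$ is $A$-adequate.
\end{proposition}

\begin{proof}
This is the argument of \cite[Proposition 3]{BKS}. The inequality follows from \eqref{e-expand} and Lemma~\ref{l-surgery}. The term with $b=0$ has degree $M_n(D)$. If another term reaches this degree on the same multi-loop, then by Lemma~\ref{l-surgery} each of its surgeries splits off a contractible circle. An inner chord joins different circles of $S_A^n$. So the first surgery is along a middle chord, at an $A$-inadequate crossing.
\end{proof}

\section{Lobes and the adequacy defect}\label{s-defect}

A {\bf box} of length $s\ge1$ is a disc $Q\subset\Sigma$ which meets $D$ in the $2$-braid $\sigma_1^s$, drawn from left to right. Thus $S_A\cap Q$ consists of two horizontal arcs. The two {\bf ends} of $Q$ are the arcs of $\p Q$ which join the two left endpoints and the two right endpoints. Each crossing lies in a small box of length one, inside which its smoothings take place.

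\begin{definition}
A {\bf lobe} of a box $Q$ is a disc in $\Sigma$ which meets $Q$ exactly in one end, and whose remaining boundary is an arc of $S_A$. We write $\ell_A(D)$ for the largest number of pairwise disjoint lobes of the small boxes around the crossings. We define $\ell_B(D)$ by switching all crossings.
\end{definition}

\begin{lemma}\label{l-lobe}
(1) A crossing is $A$-inadequate if and only if its box has a lobe. On $S^2$ the box then has two disjoint lobes.\\
(2) If two lobes at different crossings are disjoint, then each misses the box of the other.
\end{lemma}

\begin{proof}
(1) If the box $Q$ has a lobe, then changing the smoothing splits off a circle parallel to its boundary. Conversely, suppose that the change splits a circle in two. We may draw the new circles $C,C'$ along the two ends of $Q$. Let $C$ bound a disc. If this disc does not contain $Q$, it is a lobe. If it does, then it contains $C'$, and the smaller disc bounded by $C'$ is a lobe. On $S^2$, the annulus between $C$ and $C'$ contains $Q$, and both complementary discs are lobes.

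(2) Let $\Lambda'$ be a lobe of $Q'$, and let $\Lambda$ be the other lobe. If $\p\Lambda$ met $Q'$, it would contain an arc of $S_A\cap Q'$, and both these arcs meet $\Lambda'$. So $Q'$ misses $\p\Lambda$. It is not contained in $\Lambda$, because it meets $\Lambda'$.
\end{proof}

The following theorem is proved in Section~\ref{s-proof-gap}.

\begin{theorem}\label{t-gap}
Let $D$ be a link diagram on $\Sigma$, and let $n\ge1$.
\begin{itemize}
\item[(i)] We have $\dmax([D]_n)\le M_n(D)-\ell_A(D)\,n(n-5)$.
\item[(ii)] If $\Sigma=S^2$ and $D$ is not $A$-adequate, then $$\dmax([D]_n)\le M_n(D)-2n(n-1).$$
\end{itemize}
\end{theorem}

Define the {\bf defects} of $D$ by
$$\ep_A(D)=c(D)-\limsup_{n\to\infty}\frac{\dmax([D]_n)}{n^2},\qquad
\ep_B(D)=c(D)+\liminf_{n\to\infty}\frac{\dmin([D]_n)}{n^2}.$$
They are finite and non-negative, by Proposition~\ref{p-basic} and its mirror version. If $D$ and $E$ represent the same oriented link, then the invariance of \eqref{e-inv} gives
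\begin{equation}\label{e-shift}
\ep_A(E)-\ep_A(D)=2\bigl(c_-(E)-c_-(D)\bigr).
\end{equation}
Proposition~\ref{p-basic}, Lemma~\ref{l-lobe} and Theorem~\ref{t-gap} combine as follows.

\begin{corollary}\label{c-gap}
For every diagram, $\ep_A(D)\ge\ell_A(D)$. If $D$ is $A$-adequate, then $\ep_A(D)=0$. Otherwise $\ep_A(D)\ge\kappa$.
\end{corollary}

\begin{example}\label{ex-sphere}
Let $D\subset S^2$ be the two-crossing diagram of the two-component unlink. It is not $A$-adequate, and $t(S_A)=1$. The bracket $[D]_n=\{n+1\}^2$ has degree $4n=M_n(D)-2n(n-1)$. So Theorem~\ref{t-gap}(ii) is sharp for every $n$.
\end{example}

\begin{example}\label{ex-annulus}
Let $\Sigma\ne S^2$. Let $D_q$ be the closure of the $3$-braid $(\sigma_1^{-1}\sigma_2^{-1})^q$ in an annulus with non-contractible core $z$. The $q$ triangular faces between the first two strand positions give disjoint lobes, so $\ell_A(D_q)\ge q$.

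By fusion, $[D_q]_n=\sum_d\lambda_d\,\mathsf S_d(z)$, where $\lambda_d$ is the trace of the braid on the multiplicity space of the color $d$ in three strands of color $n$; compare \cite{RJ}. For $n$ even and $d=0$, this space is spanned by the trivalent vertex with colors $(n,n,n)$, on which each $\sigma_i^{-1}$ acts by $\pm A^{n(n+2)/2}$. The $\mathsf S_d$ form a $\Z$-basis of $\Z[z]$, so $\dmax([D_q]_n)\ge qn(n+2)$. Since $c(D_q)=2q$, Corollary~\ref{c-gap} gives
$$\ep_A(D_q)=\ell_A(D_q)=q.$$
In particular, the constant $\kappa$ is optimal on every surface.
\end{example}

By \cite[Proposition 28(i)]{BKS}, we have $t(S_A)+t(S_B)\le c(D)+2|D|-r(D)$. Together with Proposition~\ref{p-basic} and Theorem~\ref{t-gap}(i), this yields the next inequality, whose case $n=1$ is \eqref{e-BKS}.

\begin{corollary}\label{c-span}
For every diagram $D$ and every $n\ge1$,
$$\spn([D]_n)\le 2n(n+1)c(D)+4n|D|-2n\,r(D)-\bigl(\ell_A(D)+\ell_B(D)\bigr)\,n\max(n-5,0).$$
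\end{corollary}

By \eqref{e-shift}, the number $\diam(L)=2c(D)-\ep_A(D)-\ep_B(D)$ depends only on the link $L$ represented by $D$. It is at least $\limsup\spn([D]_n)/n^2$, which for a classical knot is the Jones diameter of \cite{KL23}. Let $c(L)$ be the least number of crossings in a diagram of $L$ on $\Sigma$.

\begin{corollary}\label{c-diam}
If $L$ is adequate, then $\diam(L)=2c(L)$. Otherwise
$$\diam(L)\le2c(L)-\kappa.$$
\end{corollary}

\begin{proof}
Apply Corollary~\ref{c-gap} to a minimal diagram. This gives the second statement, and it gives $\diam(L)\le 2c(L)$ for all $L$. An adequate diagram $D$ has $\diam(L)=2c(D)\ge2c(L)$.
\end{proof}

\section{Nearly adequate links and the Tait conjectures}\label{s-Tait}

\begin{definition}
A diagram $D$ is {\bf nearly $A$-adequate} if $\ep_A(D)<2+\kappa$ and $\ep_A(D)\ne2$. Nearly $B$-adequate diagrams are defined in the same way using $\ep_B$. A diagram with both properties is {\bf nearly adequate}.
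\end{definition}

Adequate diagrams are nearly adequate. Each part of the next theorem strengthens \cite[Theorem 9]{BKS}.

\begin{theorem}\label{t-Tait}
Let $D$ and $E$ be diagrams on $\Sigma$ of the same oriented link.
\begin{itemize}
\item[(i)] If $D$ is $A$-adequate, then $c_-(E)\ge c_-(D)+\frac12\ell_A(E)$. Moreover, $c_-(E)=c_-(D)$ if and only if $E$ is $A$-adequate.
\item[(ii)] If $D$ is nearly $A$-adequate, then $c_-(E)\ge c_-(D)$.
\end{itemize}
The same statements hold with $B$ and $c_+$ in place of $A$ and $c_-$.
\end{theorem}

\begin{proof}
In (i), equation \eqref{e-shift} reads $\ep_A(E)=2(c_-(E)-c_-(D))$, and Corollary~\ref{c-gap} applies. For (ii), suppose that $c_-(D)-c_-(E)=j\ge1$, so that $\ep_A(E)=\ep_A(D)-2j$. If $j\ge2$, this is negative. If $j=1$, it is nonzero and smaller than $\kappa$. Both contradict Corollary~\ref{c-gap}.
\end{proof}

Adding the inequalities for $c_-$ and $c_+$, we obtain the Tait conjectures.

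\begin{corollary}\label{c-Tait}
(i) A nearly adequate diagram of an oriented link $L$ has $c(L)$ crossings, and every minimal diagram of $L$ has the same writhe as it does.\\
(ii) If $L$ is adequate, then every diagram $E$ of $L$ satisfies
$$c(E)\ge c(L)+\tfrac12\bigl(\ell_A(E)+\ell_B(E)\bigr).$$
In particular, the minimal diagrams of $L$ are exactly its adequate diagrams.
\end{corollary}

\begin{remark}
A negative kink increases $c_-$ by one and $\ep_A$ by two. Adding one to diagrams of defect $0$ and $\kappa$ shows that Theorem~\ref{t-Tait}(ii) fails at both of the values $2$ and $2+\kappa$.
\end{remark}

On $S^2$, any diagram with $2<2c(D)-\diam(L)<4$ is nearly adequate, since Corollary~\ref{c-gap} forces one of its defects to vanish. For instance, the Jones slopes listed in \cite{Gar} give the values $10/3$ and $3$ for minimal diagrams of $8_{20}$ and $8_{21}$. We now describe nearly adequate diagrams for which no computation is needed.

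\begin{definition}\label{d-fan}
An {\bf $A$-fan} of width $m\ge2$ in $D$ consists of a box $Q$ of length $s\ge2$, disjoint lobes $\Lambda,\Lambda'$ at its two ends, bounded by arcs $\alpha,\alpha'$ of $S_A$, and circles $C_1,\dots,C_m$ of $S_A$, with the following properties.
\begin{itemize}
\item[(a)] The $C_p$ bound discs disjoint from one another and from $\Lambda\cup Q\cup\Lambda'$.
\item[(b)] Outside $Q$, the arc $\alpha$ is joined to each $C_p$ by exactly one crossing $y_p$, and it takes part in no other crossing.
\item[(c)] Outside $Q$, the arc $\alpha'$ is joined to each $C_p$ by exactly one crossing $y'_p$, and no crossing joins $\alpha'$ to itself.
\item[(d)] Some disc in $\Sigma$ contains $\Lambda\cup Q\cup\Lambda'$ and all the $C_p$, $y_p$, $y_p'$.
\end{itemize}
\end{definition}

The following theorem is proved in Section~\ref{s-proof-fan}.

\begin{theorem}\label{t-fan}
Suppose that $D$ has an $A$-fan of width $m$ whose box contains all the $A$-inadequate crossings of $D$. Then $\ep_A(D)=2+2/m$, and
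$$\dmax([D]_n)=M_n(D)-\Bigl(2+\frac2m\Bigr)n^2\qquad\text{whenever $m$ divides $n$.}$$
\end{theorem}

Such a diagram is nearly $A$-adequate if $m\ge3$, and also if $m=2$ and $\Sigma=S^2$. Its link has no $A$-adequate diagram, for otherwise \eqref{e-shift} would make $\ep_A(D)$ an even integer.

\begin{example}\label{ex-graph}
Let $G$ be a graph cellularly embedded in a closed surface, such that neither $G$ nor its dual has a loop. Suppose that some disc contains vertices $u,v$ and $m+1\geq4$ paths between them with disjoint interiors. One path $\pi$ has length $s\ge2$, and its interior vertices have degree two in $G$. The other $m$ paths have length two. Assume that $u$ meets no further edges and that no edge of these paths is multiple. The rest of $G$ is arbitrary.

Take the alternating diagram with one crossing for each edge of $G$ and one circle of $S_A$ around each vertex. Let $D$ be obtained by switching the $s$ crossings along $\pi$. These crossings form the box of an $A$-fan of width $m$. Every other crossing joins two different circles of $S_A$, so $\ep_A(D)=2+2/m$.

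The state $S_B$ of $D$ consists of $s-1$ small circles along $\pi$ and the boundaries of the faces of $G$, with the two faces beside $\pi$ merged into one. These two faces share no edge outside $\pi$. Indeed, such an edge would give a closed curve crossing $\pi$ once and the rest of $G$ once. This curve would cross one of the $m$ contractible cycles through $\pi$ exactly once, which is impossible. So every crossing joins two different circles of $S_B$, and $D$ is $B$-adequate.

By Corollary~\ref{c-Tait}, $D$ is a minimal diagram of a link which is not adequate. When $G$ consists of the $m+1$ paths alone, $D$ is a classical pretzel diagram, and its minimality goes back to \cite{LT}.
\end{example}

\section{Crossing number and connected sums}\label{s-sums}

Let $D_1\subset\Sigma$ and $D_2\subset S^2$ represent links $L_1$ and $L_2$. A colored classical $(1,1)$-tangle is a scalar multiple of $f_n$. Therefore
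$$[D_1\#D_2]_n=(-1)^n\,[D_1]_n\,[D_2]_n/\{n+1\}.$$
If one summand is $A$-adequate, the upper limit defining its defect is a limit, and so $\ep_A(D_1\#D_2)=\ep_A(D_1)+\ep_A(D_2)$.

\begin{corollary}\label{c-sum}
Suppose that at least one of $D_1,D_2$ is $A$-adequate and at least one is $B$-adequate. Suppose also that all four defects lie in $[0,2)\cup(2,2+\kappa)$, where $\kappa$ is the constant of $\Sigma$. Then
$$c(L_1\#L_2)=c(L_1)+c(L_2).$$
\end{corollary}

\begin{proof}
The diagrams $D_1$, $D_2$ and $D_1\#D_2$ are nearly adequate, hence minimal.
\end{proof}

For example, one summand may be any link from Example~\ref{ex-graph} and the other any adequate link, provided that one of the two is classical. Classical cases with a non-adequate summand were obtained in \cite{KL23,KM,QC}. A recent preprint \cite{Kaw} announces additivity for all classical links; we make no use of it. We do not settle the general additivity conjecture for thickened surfaces \cite[Conjecture 21]{BKS}.

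\section{Proofs of Theorems \ref{t-gap} and \ref{t-fan}}

\subsection{Cuts and caps}\label{s-cuts}

Fix $n$ and a collection of disjoint boxes $Q_i$ of lengths $s_i$. Let $F$ be $\Sigma$ with their interiors removed, and put $S_0=S_A^n\cap F$. We enlarge each end of a box so that it contains $2n$ endpoints of $S_0$. These form two {\bf legs} of $n$ points each.

Place a projector on each of the four legs inside every box, and on every edge and every crossingless component of $D$ in $F$. Expand only the part of the diagram that lies in $F$. By \eqref{e-expand}, $[D]_n$ becomes a sum of {\bf terms}. Each term is a scalar $a$ times a $1$-manifold $S\subset F$, completed by the contents of the boxes. Here $S$ is obtained from $S_0$ by surgery along $b$ disjoint chords, and
\begin{equation}\label{e-coef}
\deg a\le\Bigl(c(D)-\sum s_i\Bigr)n^2-2b.
\end{equation}
Let $S^{\rm arc}$ be the union of the arcs of $S$. Contractible will always mean contractible in $\Sigma$.

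A {\bf cut} is a properly embedded arc in $F$, transverse to $S_0$, which cuts off a disc. A {\bf cut system} for a term is a disjoint union $\Gamma$ of cuts that crosses each of the $b$ chords at most once. Given $\Gamma$, let $S'$ be the result of surgery on $S_0$ along only those chords that miss $\Gamma$.

\begin{lemma}\label{l-cut}
For any cut system $\Gamma$,
$$t(S)-b\le t_\Gamma(S_0)-\tfrac12\bigl(|S^{\rm arc}\cap\Gamma|-|S_0\cap\Gamma|\bigr).$$
If equality holds, then:
\begin{itemize}
\item[(1)] every non-contractible circle of $S$ is a circle of $S'$;
\item[(2)] every surgery leading from $S_0$ to $S'$ increases $t_\Gamma$;
\item[(3)] every contractible circle of $S'$ disjoint from $\Gamma$ is a circle of $S$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $b_1$ chords cross $\Gamma$ and $b_0=b-b_1$ do not. Then $|S\cap\Gamma|=|S_0\cap\Gamma|+2b_1$. Cuts separate $F$, so a circle that meets $\Gamma$ does so at least twice. Hence the number of circles of $S$ meeting $\Gamma$ is at most
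$$b_1-\tfrac12\bigl(|S^{\rm arc}\cap\Gamma|-|S_0\cap\Gamma|\bigr).$$
A circle of $S$ that misses $\Gamma$ does not run along any of the $b_1$ chords, so it is a circle of $S'$. By Lemma~\ref{l-surgery},
$$t_\Gamma(S)\le t_\Gamma(S')\le t_\Gamma(S_0)+b_0.$$
Adding the two estimates proves the inequality. Equality forces all circles meeting $\Gamma$ to be contractible, which gives (1). It also forces equality twice in the last display, which gives (2) and (3).
\end{proof}

A {\bf cap} at an end of a box is an arc of $S$ which, together with a subarc of that end, bounds a disc in $F$. If some cap has both endpoints on one leg, then an innermost such cap is killed by a projector and the term vanishes. We discard these terms. In the remaining ones, the caps at an end are nested and join its middle $2j$ endpoints, for some $0\le j\le n$. We call $K=n-j$ the {\bf width} of that end.

\begin{lemma}\label{l-width}
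Suppose that the disc cut off by a cut $\gamma$ contains exactly $2(n-i)$ endpoints of $S$, all on one end of width $K$. Then $|S^{\rm arc}\cap\gamma|\ge2(K-i)$.
\end{lemma}

\begin{proof}
An arc of $S$ contained in the disc is a cap, and the caps use at most $2(n-K)$ of the endpoints. From each of the other endpoints, follow $S$ until it first meets $\gamma$. The points reached are distinct.
\end{proof}

We compose tangles from left to right. Let $X_n$ be the $n$-th parallel of $\sigma_1$, and put $P=f_n\otimes f_n$, so that $X_nP=PX_n$. For $K=n-j$, let $Y_j$ be the crossingless tangle with $2K$ left endpoints and $2n$ right endpoints in which $j$ nested arcs join the middle $2j$ right endpoints. The next identity is a form of the standard twist formula \cite{KaLi,MV}.

\begin{lemma}\label{l-twist}
We have $Y_jX_nP=(-1)^jA^{-j(n+K+2)}\,X_KY_jP$.
\end{lemma}

\begin{proof}
Let $\tau_n$ be the positive half twist on $n$ strands, so that $X_n=\tau_{2n}(\tau_n^{-1}\otimes\tau_n^{-1})$. Each $\sigma_i$ acts on a projector as multiplication by $A$. Hence
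$$X_nP=A^{-n(n-1)}\tau_{2n}P,\qquad X_KY_jP=A^{-K(K-1)}\tau_{2K}Y_jP.$$
An arc joining the two middle strands slides through a half twist at the cost of one curl, that is, of a factor $-A^{-3}$. Thus $Y_j\tau_{2n}=(-A^{-3})^j\tau_{2K}Y_j$. Finally, $-n(n-1)+K(K-1)-3j=-j(n+K+2)$.
\end{proof}

Let $\overline S$ be the closed $1$-manifold obtained from $S$ by filling each box with $2n$ horizontal strands.

\begin{lemma}\label{l-glue}
Choose one end of each box $Q_i$, and let $K_i$ be its width. Then the term has degree at most
$$c(D)n^2+2\bigl(t(S)-b\bigr)+\sum_i\Bigl(2(n+K_i)-2s_i(n-K_i)(n+K_i+1)\Bigr).$$
\end{lemma}

\begin{proof}
Circles of $S$ inside the discs bounded by caps are contractible, and can be moved out of the way. In each box, absorb the projectors at the chosen end into those at the other end, slide the caps at the chosen end into the box, and apply Lemma~\ref{l-twist} $s_i$ times. This produces a monomial of degree $-\sum s_i(n-K_i)(n+K_i+2)$, times a skein with $\sum s_iK_i^2$ crossings whose pure $A$ state is $\overline S$. By \eqref{e-expand} and Lemma~\ref{l-surgery}, that skein has degree at most $\sum s_iK_i^2+2t(\overline S)$. Combining this with \eqref{e-coef}, we find that the term has degree at most
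$$c(D)n^2-2b+2t(\overline S)-\sum 2s_i(n-K_i)(n+K_i+1).$$

It remains to bound $t(\overline S)$. The manifold $S$ has $2n$ arcs per box, so $\sum(n+K_i)$ of its arcs are not caps at chosen ends. Every circle of $\overline S$ that enters a box contains one of these arcs, because a cap at a chosen end is followed by an arc starting at the opposite end. Therefore $t(\overline S)\le t(S)+\sum(n+K_i)$.
\end{proof}

Finally, consider a lobe of one of the boxes which misses the other boxes. Let $\alpha$ be its boundary arc in $S_A$, and number the layers $\alpha_1,\dots,\alpha_n$ from the outside of the lobe inward. The {\bf standard cuts} of the lobe are the arcs $\gamma_1,\dots,\gamma_{n-1}$, where $\gamma_i$ runs between $\alpha_i$ and $\alpha_{i+1}$. They miss $S_0$ and all middle chords. An inner chord along $\alpha$ crosses exactly one of them, once. The disc cut off by $\gamma_i$ contains $2(n-i)$ endpoints. So, if the lobe is attached to an end of width $K$, Lemma~\ref{l-width} gives
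\begin{equation}\label{e-pyramid}
\sum_{i=1}^{n-1}|S^{\rm arc}\cap\gamma_i|\ge\sum_{i=1}^{K-1}2(K-i)=K(K-1).
\end{equation}

\subsection{Proof of Theorem \ref{t-gap}}\label{s-proof-gap}

(i) Choose $\ell_A(D)$ disjoint lobes, and let the $Q_i$ be their boxes, all of length one. Let $\nu_i\in\{1,2\}$ be the number of chosen lobes at $Q_i$. By Lemma~\ref{l-lobe}(2), all the lobes lie in $F$. Their standard cuts together form a cut system, since they follow disjoint arcs of $S_A$.

Fix a term. Among the ends of $Q_i$ that carry a chosen lobe, take one of smallest width $K_i$. Since $t(S_0)\le n\,t(S_A)$, Lemma~\ref{l-cut} and \eqref{e-pyramid} give
$$t(S)-b\le n\,t(S_A)-\tfrac12\sum\nu_iK_i(K_i-1).$$
By Lemma~\ref{l-glue}, the term has degree at most
$$M_n(D)-\sum_i\Bigl(2n^2-2K_i^2-4K_i+\nu_iK_i(K_i-1)\Bigr).$$
If $\nu_i=1$, the summand is $2n^2-K_i^2-5K_i\ge n(n-5)$. If $\nu_i=2$, it is $2n^2-6K_i\ge2n(n-5)$. Since $\sum\nu_i=\ell_A(D)$, this proves (i).

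(ii) We use a single box, around an $A$-inadequate crossing. It has two lobes, the surface $F$ is a disc, and $t(S_0)=n(t(S_A)-1)$. Fix a term, and let $K$ be the smaller of the two widths.

To the standard cuts of both lobes we add one more cut. Let $\alpha_1$ be the outermost layer of the first lobe. Take a thin neighborhood of the union of the disc cut off by $\alpha_1$ and all chords of the term with both endpoints on $\alpha_1$. Its frontier in $F$ consists of one arc $\gamma_0$ and possibly some circles. The arc $\gamma_0$ misses $S_0$ and the standard cuts. It crosses only middle chords with exactly one endpoint on $\alpha_1$, each at most once. So we still have a cut system.

The disc cut off by $\gamma_0$ contains the $2n$ endpoints of one end, so $|S^{\rm arc}\cap\gamma_0|\ge2K$. With \eqref{e-pyramid} this gives $|S^{\rm arc}\cap\Gamma|\ge2K(K-1)+2K=2K^2$, and hence
$$t(S)-b\le n(t(S_A)-1)-K^2.$$
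By Lemma~\ref{l-glue}, the term has degree at most
$$M_n(D)-2n-2K^2-(2n^2-2K^2-4K)=M_n(D)-2n^2-2n+4K.$$
As $K\le n$, this is at most $M_n(D)-2n(n-1)$. \qed

\subsection{Proof of Theorem \ref{t-fan}}\label{s-proof-fan}

We use three known formulas. In the last two, a trivalent graph with colored edges denotes a network of projectors, as in \cite{KaLi,MV}.
\begin{itemize}
\item[(R1)] Let $T_h$ be the tangle on $2n$ strands obtained by placing the pure $B$ state of $X_h$ on the middle $2h$ strands. Then
$$PX_nP=\sum_{h=0}^na_h\,PT_hP,\qquad a_h=A^{n(n-2h)}\frac{\{n\}!}{\{h\}!\,\{n-h\}!}.$$
This formula is due to Yamada; see \cite[Section 3]{Haj}. Note that $\deg a_h=n^2-2h^2$.
\item[(R2)] A bigon with both sides colored $n$, inserted in an edge colored $2k$, is a scalar of degree $2(n-k)$. Indeed, the theta graph with colors $(n,n,2k)$ has degree $2n+2k$, and the circle colored $2k$ has degree $4k$.
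\item[(R3)] Let $i+j\le n$. A triangle with sides $n,2i,2j$, whose legs are $n$ and $n$ at the ends of the first side and $2i+2j$ at the third vertex, equals the vertex $(n,n,2i+2j)$ times
$$\pm\frac{\{n-i\}!\,\{n-j\}!}{\{n\}!\,\{n-i-j\}!}.$$
This is the quotient of a tetrahedron by a theta graph, in a case where the sum in the tetrahedron formula has a single term. The scalar has degree $-2ij$.
\end{itemize}

Let $n\ge m$ and $k=\lfloor n/m\rfloor$. Apply Section~\ref{s-cuts} to the single box $Q$ of the fan, with one change: expand the cabled crossings in $F$ by (R1), and then expand the projectors. Each term now has a label $h(y)\in\{0,\dots,n\}$ at every crossing $y$ outside $Q$. The tangle $T_h$ arises from the identity by $h^2$ surgeries. Of their chords, $h$ are middle chords, and together they touch the first $h$ layers on each side. So \eqref{e-coef} and the lemmas of Section~\ref{s-cuts} remain valid. The circle of $S_A$ through $Q$ is contractible, so $t(S_0)=n(t(S_A)-1)$.

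\smallskip
\noindent{\it Step 1: the upper bound.}
Number the layers of each $C_p$ from the outside. Let $\Gamma$ consist of the standard cuts of $\Lambda$ and $\Lambda'$ together with the following $2k+1$ cuts.
\begin{itemize}
\item The arcs $\eta_0$ and $\eta'_0$ run just outside the outermost layers of $\alpha$ and $\alpha'$, respectively.
\item For $1\le i\le k$, the arc $\eta_i$ is parallel to $\eta_0$ except near each $y_p$. Just before this cabled crossing it moves in across the first $i$ layers of $C_p$. It passes through the cabled crossing between layers $i$ and $i+1$, and comes back out just after it.
\item For $1\le i\le k-1$, the arc $\zeta_i$ is defined like $\eta_i$, except that between entering and leaving it goes the long way round $C_p$, again between layers $i$ and $i+1$.
\end{itemize}
By Definition~\ref{d-fan}(a), the arcs $\eta_0,\dots,\eta_k,\zeta_{k-1},\dots,\zeta_1$ can be drawn disjointly, so that in this order they cut off an increasing sequence of discs. We place the points where they enter and leave $C_p$ between $y_p$ and the neighboring projectors. By (b) and (c), each chord crosses $\Gamma$ at most once. The middle chords that cross $\Gamma$ are those at the $y_p$ and those attached to $\alpha'$ from outside $\Lambda'$.

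Each of $\eta_i$ and $\zeta_i$ meets $S_0$ in $2mi$ points. The circles of $S_0$ that meet $\Gamma$ are the first $k$ layers of the $C_p$. Thus
$$|S_0\cap\Gamma|=2mk^2,\qquad t_\Gamma(S_0)=n(t(S_A)-1)-mk.$$
Let $K$ be the smaller of the two widths of a term. By Lemma~\ref{l-width} and \eqref{e-pyramid},
$$\tfrac12|S^{\rm arc}\cap\Gamma|\ge K(K-1)+(2k+1)K=K^2+2kK.$$
Lemmas~\ref{l-cut} and~\ref{l-glue} now bound the degree of the term by
$$H(K)=M_n(D)-2K^2-4kK+2K+2mk^2-2mk-2s(n-K)(n+K+1).$$
For $K<n$ we have
$$H(n)-H(K)=(n-K)\bigl(2(s-1)(n+K)+2s+2-4k\bigr)>0,$$
because $s\ge2$ and $n\ge2k$. Therefore
$$\dmax([D]_n)\le H(n)=M_n(D)-(2+2/m)n^2+O(n),$$
and the error term vanishes when $n=mk$.

From now on let $n=mk$, and let $\mu=\wh S_0$. It remains to show that the coefficient of $\mu$ in $[D]_n$ has degree exactly $H(n)$.

\smallskip
\noindent{\it Step 2: only one labeling matters.}
Let $h^\circ$ be the labeling equal to $k$ at all $y_p,y'_p$ and to $0$ elsewhere. We claim that a term which contributes to $\mu$ in degree $H(n)$ has the labeling $h^\circ$.

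For such a term $K=n$, and all the estimates above are equalities. In particular, every circle of $\overline S$ through $Q$ is contractible. Also, $\mu$ is the non-contractible part of a $1$-manifold obtained from $\overline S$ by surgeries in $Q$, each of which increases $t$. Lemma~\ref{l-surgery} and Lemma~\ref{l-cut}(1) give
$$|\wh S_0|=|\mu|\le|\wh S|\le|\wh{S'}|.$$
By Lemma~\ref{l-cut}(2) and Lemma~\ref{l-surgery}, no surgery leading from $S_0$ to $S'$ increases the number of non-contractible circles. So none decreases it, and each one splits off a contractible circle. But no chord of $S_0$ does this. Indeed, an inner chord joins different components, no crossing outside $Q$ joins $\alpha$ or $\alpha'$ to itself, and no crossing outside $Q$ is $A$-inadequate. Hence $S'=S_0$, which means that every chord of the term crosses $\Gamma$.

The last display and Lemma~\ref{l-cut}(1),(3) now show that every circle of $S_0$ disjoint from $\Gamma$ is a circle of $S$. Thus no chord touches such a circle.

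If $h(y)>0$, then the term has a middle chord at $y$. This chord crosses $\Gamma$, so it has an endpoint on a layer of $\alpha$ or $\alpha'$. Its other endpoint lies on a circle, which must be a layer of some $C_p$. So $y$ is $y_p$ or $y'_p$. Layer $k+1$ of $C_p$ is untouched, so $h(y)\le k$. On the other hand,
$$2\sum_ph(y_p)=|S\cap\eta_0|\ge2n,\qquad 2\sum_ph(y'_p)=|S\cap\eta'_0|\ge2n.$$
Since $n=mk$, all these labels equal $k$. This proves the claim.

\smallskip
\noindent{\it Step 3: the contribution of $h^\circ$.}
Let $D_0\subset S^2$ be the pretzel diagram formed by the fan alone. It has $s+2m$ crossings, and its pure $A$ state has $m+1$ circles. With the labeling $h^\circ$, the circles of $S_A$ outside the fan are split from it and are colored by $f_n$. By Definition~\ref{d-fan}(d), the contribution of $h^\circ$ to the coefficient of $\mu$ is its contribution for $D_0$, multiplied by
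$$\pm A^{(c(D)-c(D_0))n^2}\{n+1\}^{\,t(S_A)-m-1}.$$
This factor has degree $M_n(D)-M_n(D_0)$. We may therefore assume that $D=D_0$.

Now $F$ is a disc. With the labeling $h^\circ$, it contains $a_k^{2m}\Theta$, where $\Theta$ is a crossingless network of projectors. We view $\Theta$ as an element of the Temperley--Lieb algebra on $2n$ strands, running from one end of $Q$ to the other. Terms with $K<n$ have degree less than $H(n)$. The terms with $K=n$ are those in which $S^{\rm arc}$ is the identity tangle. Their sum is
$$a_k^{2m}\,\theta\,[E_s]_n,$$
where $\theta$ is the coefficient of the identity in $\Theta$, and $E_s$ is the closure of $\sigma_1^s$ in $S^2$. The diagram $E_s$ is $A$-adequate, so $[E_s]_n$ has degree $sn^2+4n$.

To find $\theta$, we use $f_{2n}\Theta=\theta f_{2n}$. The network $\Theta$ is a product of three tangles on $2n$ strands. The first is a comb: an edge colored $n$ along $\alpha$, with $m$ teeth of $2k$ strands each. The second consists of $m$ bigons with sides colored $n$, one on each tooth, coming from the $C_p$. The third is the reflected comb along $\alpha'$.

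Multiplying $f_{2n}$ by any of these gives a scalar multiple of $f_{2n}$. To compute the scalar, we may place $f_{2n}$ on both sides, and then insert smaller projectors next to it. For a comb, fuse the teeth one at a time by (R3). The resulting scalar has degree
$$-2k^2\bigl(1+2+\dots+(m-1)\bigr)=-(n^2-mk^2).$$
Each bigon contributes degree $2(n-k)$, by (R2). Hence $\theta\ne0$, and
$$\deg\theta=-2(n^2-mk^2)+2m(n-k).$$
The terms with $K=n$ therefore sum to a scalar of degree
\begin{align*}
2m(n^2-2k^2)+\deg\theta+sn^2+4n&=(s+2m)n^2+2n(m+1)-2n^2-2mk^2\\
&=M_n(D_0)-(2+2/m)n^2.
\end{align*}
This equals $H(n)$, and by Steps 1 and 2 nothing cancels it. \qed

\end{document}
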